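\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},topsep=4pt,itemsep=3pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{recollection}[theorem]{Recollection}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathscr T}
\newcommand{\Geo}{\mathscr G}
\newcommand{\R}{\mathscr R}
\newcommand{\one}{\mathbf 1}
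\newcommand{\Zp}{\mathbb Z_p}
\DeclareMathOperator{\DAM}{DAM}
\DeclareMathOperator{\DPerm}{DPerm}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Infl}{Infl}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\begin{center}
{\large\bfseries ARTIN MOTIVES OVER LOCAL FIELDS\\[1mm]
VIA GEOMETRIC FIXED POINTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bfseries Abstract}
\medskip

\begin{quote}
Let \(k\) be a field of characteristic \(p>0\) and \(F\) a nonarchimedean
local field. Xu has shown that the category \(\DAM(F;k)\) of derived Artin
motives is stratified exactly when the residue characteristic of \(F\) is
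not \(p\), and that it then has a generically noetherian spectrum and
satisfies the telescope conjecture. We give a short proof of these results.
Geometric fixed points reduce every point of the spectrum to a finite
elementary abelian group, and two explicit complexes of permutation modules
show that no information is lost at the nonopen subgroups.
\end{quote}

\section{Introduction}

A rigidly-compactly generated tensor-triangulated category is
\emph{stratified}, in the sense of Barthel, Heard and Sanders \cite{BHS},
when the Balmer spectrum of its compact objects is weakly noetherian and
taking supports identifies its localizing ideals with the subsets of that
spectrum.

Let \(k\) be a field of characteristic \(p>0\). Balmer and Gallauer
established stratification for the derived category of permutation modules
\(\DPerm(G;k)\) when \(G\) is finite \cite{BGGeometry} or procyclic
\cite{BGArtin}. Through the equivalence
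\[
 \DAM(F;k)\simeq\DPerm(G_F;k)
\]
of \cite{BGPerm}, where \(G_F\) is the absolute Galois group, this covers
Artin motives over finite fields. Local fields were recently treated by Xu
\cite{Xu}. The purpose of this paper is to give a simpler proof of the two
main theorems of that work.

\begin{theorem}[Xu]\label{thm:main}
For a nonarchimedean local field \(F\) of residue characteristic \(\ell\),
the category \(\DAM(F;k)\) is stratified if and only if \(\ell\neq p\).
\end{theorem}

\begin{theorem}[Xu]\label{thm:telescope}
If \(\ell\neq p\), then the spectrum of the compact objects of
\(\DAM(F;k)\) is generically noetherian, and each smashing ideal of
\(\DAM(F;k)\) is generated by compact objects.
\end{theorem}

For \(\ell\neq p\), a \(p\)-Sylow subgroup of \(G_F\) is a
\(p\)-decomposition group, that is, a semidirect product
\(\Zp\rtimes\Zp\) with faithful action. We prove the positive statements
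for every profinite group with such a Sylow subgroup
(Theorem~\ref{thm:strat}).

The difficulty lies in the points of the spectrum attached to nonopen
subgroups. Xu labels points by modular fixed points and proves minimality
by four different arguments. These rely on a theorem of Heyer and
Schneider, on the procyclic case, and on a continuity theory for localized
strata along towers of finite quotients. A further descent theorem leads
from the Sylow subgroup to \(G_F\). None of these tools is needed here.

We label a point \(x\) by its \emph{vertex}, a smallest closed subgroup
\(K\) from which \(x\) arises by restriction. The point is then seen by the
geometric fixed-point functor \(\Phi^K\). The target of \(\Phi^K\) depends
only on the Frattini quotient of \(K\), so it is stratified by the finite
case. What remains is to build the tensor unit from the right adjoints of
the functors \(\Phi^K\). For this we pass from a group to a nonopen
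subgroup in two ways: a four-term complex takes us to the kernel of a
surjection onto \(\Zp\), and a \v Cech complex takes us to the normalizer
of the vertex. One argument then gives minimality at all points, directly
for \(G_F\).

Several ingredients have precedents. Stratifying by geometric fixed points
and conjugation is the method of \cite{BHS,BCHNP} for finite groups, and
geometric fixed points for profinite groups are studied in \cite{BBB}.
For finite \(p\)-groups, the reduction to the Frattini quotient is known;
see \cite[Proposition~9]{Kriz} and the discussion of the geometric open in
\cite[Part~II]{BGGeometry}. Building the unit from right adjoints is the
descent technique of \cite{BHSZ,Gomez}. From \cite{Xu} we keep the analysis
of the subgroups of \(\Zp\rtimes\Zp\), the use of countability for the
local-to-global principle, and the insight that the normalizer controls
the hardest points. Our \v Cech argument for the last of these is a
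chain-level form of the classical argument with adjacent families in
equivariant topology.

Section~\ref{sec:prelim} lists the results we quote, and
Section~\ref{sec:wild} treats residue characteristic \(p\).
Section~\ref{sec:vertices} introduces vertices, which
Section~\ref{sec:pdecomp} uses to obtain generic noetherianity and the
local-to-global principle. The two complexes appear in
Section~\ref{sec:descent}. Stratification is proved in
Section~\ref{sec:minimality} and applied to local fields in
Section~\ref{sec:local}.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states the facts about tensor-triangular
geometry and permutation modules on which the proof depends.

\begin{hypothesis}
The field \(k\) has characteristic \(p>0\), and \(G\) denotes a profinite
group. Subgroups are closed, and finite generation is meant topologically.
\end{hypothesis}

\begin{convention}
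We write \(\Loc\) and \(\Loc^\otimes\) for the localizing subcategory and
the localizing ideal generated by a class of objects. The set of
generalizations of a point \(x\) is \(\gen(x)\). The Frattini subgroup of a
pro-\(p\) group \(K\) is \(\Fr(K)\). It is open exactly when \(K\) is
finitely generated.
\end{convention}

\begin{recollection}\label{rec:tt}
Let \(\T\) be a rigidly-compactly generated tt-category and
\(X=\Spc(\T^c)\); see \cite{Balmer,BF,BHS}. A Thomason subset
\(Y\subseteq X\) has an idempotent triangle \(e_Y\to\one\to f_Y\). A point
\(x\) is \emph{weakly visible} if \(\{x\}=Y\setminus Y'\) with \(Y,Y'\)
Thomason, or equivalently if \(\supp(a)\cap\gen(x)=\{x\}\) for some compact
\(a\). The object \(g_x=e_Y\otimes f_{Y'}\) then depends only on \(x\). The
space \(X\) is \emph{weakly noetherian} if all points are weakly visible,
and in that case \(\Supp(t)=\{x\mid g_x\otimes t\neq0\}\).
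\begin{enumerate}
\item For compact \(c\), we have \(g_x\in\Loc^\otimes(c)\) if
\(x\in\supp(c)\), and \(c\otimes g_x=0\) otherwise \cite[\S2]{BHS}.

\item Let \(X\) be weakly noetherian. Then \(\T\) is stratified if and only
if \(\one\in\Loc^\otimes(g_x\mid x\in X)\) (the \emph{local-to-global
principle}) and each \(\Loc^\otimes(g_x)\) is a minimal nonzero localizing
ideal \cite[Theorem~4.1]{BHS}. Finite localizations of stratified
categories are stratified \cite[\S\S4--5]{BHS}.

\item If \(X\) is \emph{generically noetherian}, meaning that every
\(\gen(x)\) is noetherian, then \(X\) is weakly noetherian. If moreover
\(\T\) is stratified, then it satisfies the telescope conjecture
\cite[Lemma~9.9, Theorem~9.11]{BHS}.

\item Let \(\Theta\colon\T\to\mathscr S\) be a coproduct-preserving
tt-functor to another such category, inducing \(\theta\) on spectra. It
sends \(e_Y\) and \(f_Y\) to \(e_{\theta^{-1}Y}\) and \(f_{\theta^{-1}Y}\)
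\cite[Theorem~6.3]{BF}. Hence, for weakly noetherian spectra,
\(\Supp(\Theta t)\subseteq\theta^{-1}(x)\) whenever
\(t\in\Loc^\otimes(g_x)\). The right adjoint \(\Theta_*\) preserves
coproducts and satisfies the projection formula
\(\Theta_*\Theta t\simeq\Theta_*(\one)\otimes t\)
\cite[Proposition~2.15]{BDS}.
\end{enumerate}
\end{recollection}

\begin{recollection}\label{rec:perm}
The category \(\T(G)=\DPerm(G;k)\) is the localizing subcategory of the
homotopy category of discrete \(kG\)-modules generated by the modules
\(k(G/U)\) with \(U\) open. These generators are compact and rigid. Put
\(X_G=\Spc(\T(G)^c)\). For \(H\leq G\), let \(\rho_H\colon X_H\to X_G\) be
induced by restriction, let \(\Coind_H^G\) be the right adjoint of
restriction, and put
\[
 I_H=\Coind_H^G(\one)\in\T(G).
\]
If \(H\) is open, \(\Coind_H^G\) is ordinary induction.
\begin{enumerate}
\item Inflation is fully faithful, every compact object is inflated from a
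finite quotient, and \(X_G=\varprojlim X_{G/N}\) over the open normal
subgroups \(N\) \cite[Propositions~2.4 and~3.1]{BGArtin}.

\item The map \(\rho_H\) is closed, with image
\(\bigcap_U\supp k(G/U)\), where \(U\) runs over the open subgroups
containing \(H\) \cite[Proposition~3.12]{BGArtin}. For open \(H\), the
image is \(\supp k(G/H)\).

\item If \(P\leq G\) is a \(p\)-Sylow subgroup, then \(\rho_P\) is
surjective and \(\one\) is a retract of \(I_P\)
\cite[Remark~2.8, Proposition~2.9]{BGArtin}.

\item For a normal pro-\(p\) subgroup \(L\), the modular fixed-point
tt-functor \(\Psi^L\colon\T(G)\to\T(G/L)\) sends \(k(Y)\) to \(k(Y^L)\) for
each finite \(G\)-set \(Y\). It is left inverse to inflation and satisfies
\(\Psi^{L'/L}\Psi^L\simeq\Psi^{L'}\) and
\(\Psi^L\circ\Infl_{G/N}^G\simeq\Infl\circ\Psi^{LN/N}\). The induced map
\(\psi^L\colon X_{G/L}\to X_G\) is a closed immersion. See
\cite[\S5]{BGGeometry} and
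\cite[Construction~2.11, Remark~2.12, Lemma~3.18]{BGArtin}.

\item For finite \(G\), the space \(X_G\) is noetherian and \(\T(G)\) is
stratified \cite[Proposition~9.1, Theorem~9.11]{BGGeometry}. The space
\(X_1\) is a point, and \(X_{C_p}\) consists of a generic point and two
closed points \cite[\S1]{BGArtin}.

\item For finite \(G\) and \(K\leq G\), the fibers of \(\rho_K\) are the
classes of the equivalence relation on \(X_K\) generated by
\[
 \rho_{K\cap{}^gK}(z)\sim\rho_{K^g\cap K}(z^g),
 \qquad g\in G,\quad z\in X_{K\cap{}^gK}.
\]
This is the coequalizer of \cite[Proposition~4.7]{BGGeometry}.
\end{enumerate}
\end{recollection}

\begin{lemma}\label{lem:hocolim}
Let \(U_0\geq U_1\geq\cdots\) be open subgroups of \(G\) with intersection
\(H\). Then \(I_H\simeq\hocolim_n k(G/U_n)^\vee\), the transition maps
being dual to the projections.
\end{lemma}

\begin{proof}
The canonical maps \(k(G/U_n)^\vee=I_{U_n}\to I_H\) induce a map out of the
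homotopy colimit. Applying \(\Hom(c,-)\) for compact \(c\) gives
\[
 \varinjlim\nolimits_n\Hom_{\T(U_n)}(c,\one)\longrightarrow
 \Hom_{\T(H)}(c,\one).
\]
This is bijective, because \(G\) acts on \(c\) through a finite quotient,
in which \(U_n\) and \(H\) have the same image for large \(n\).
\end{proof}

\section{The wild case}\label{sec:wild}

We show that a single infinitely generated pro-\(p\) subgroup prevents
stratification, and then find one when \(\ell=p\). The first step extends
\cite[Example~6.10]{BGArtin}.

\begin{lemma}\label{lem:wild}
If \(G\) has a pro-\(p\) subgroup \(K\) that is not finitely generated,
then \(X_G\) is not weakly noetherian.
\end{lemma}

\begin{proof}
Let \(x\) be the image of the one-point space \(X_{K/K}\) under
\(\rho_K\psi^K\). It is a closed point by
Recollection~\ref{rec:perm}(b),(d). For a maximal open subgroup \(M<K\), we
have \(K/M\simeq C_p\), and the image of
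\[
 \theta_M=\rho_K\psi^M\colon X_{K/M}\longrightarrow X_G
\]
contains \(x\). Choose an open normal \(N\trianglelefteq G\) with
\(K\cap N\leq M\). Then \(|MN/N|<|KN/N|\), so \(G/MN\) has an \(M\)-fixed
point but no \(K\)-fixed point. Thus \(\supp k(G/MN)\) meets the image of
\(\theta_M\) and does not contain \(x\), so \(\theta_M\) is not constant.
As \(x\) is closed, \(\theta_M\) sends the generic point to a
generalization \(x_M\neq x\) of \(x\).

Now let \(a\) be compact with \(x\in\supp(a)\), inflated from a finite
quotient \(G/N'\). Since \(K\) has infinitely many maximal open subgroups,
one of them satisfies \(M(K\cap N')=K\). By
Recollection~\ref{rec:perm}(d), \(\Psi^M\Res_K(a)\) is then inflated from
the trivial group, so its support \(\theta_M^{-1}(\supp a)\) is empty or
all of \(X_{K/M}\). It is not empty, and hence \(x_M\in\supp(a)\).
Therefore \(x\) is not weakly visible.
\end{proof}

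\begin{proposition}\label{prop:wild}
For a nonarchimedean local field \(F\) of residue characteristic \(p\), the
category \(\T(G_F)\) is not stratified.
\end{proposition}

\begin{proof}
Let \(F_m/F\) be unramified of degree \(m\) prime to \(p\), and let
\(\mathfrak m\) be the maximal ideal of its valuation ring. The group
\(1+\mathfrak m\) is a direct factor of \(F_m^\times\), and its quotient
\((1+\mathfrak m)/(1+\mathfrak m^2)\) is an elementary abelian \(p\)-group
of rank at least \(m\). By the existence theorem of local class field
theory \cite[Chapter~XIV, \S6]{Serre}, this group is a quotient of
\(G_{F_m}\), and hence of a \(p\)-Sylow subgroup of \(G_{F_m}\). The latter
is also a \(p\)-Sylow subgroup of \(G_F\). Since \(m\) is unbounded, the
\(p\)-Sylow subgroups of \(G_F\) are not finitely generated, and
Lemma~\ref{lem:wild} applies.
\end{proof}

\begin{remark}
Lemma~\ref{lem:wild} also recovers Xu's negative result for a global field
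\(F\), since \(H^1(G_F;\mathbb F_p)\) is infinite and injects into the
cohomology of a \(p\)-Sylow subgroup. Zou's more general notion of
stratification forces a weakly noetherian spectrum
\cite[Theorem~A]{Zou}, so it fails in these cases too.
\end{remark}

\section{Geometric fixed points and vertices}\label{sec:vertices}

Here we attach to each point of \(X_G\) a pro-\(p\) subgroup \(K\) and a
point in the spectrum of a localization of \(\T(K)\). For finitely
generated \(K\), that localization comes from a finite group.

\begin{definition}
For a pro-\(p\) group \(K\), put
\[
 \mathscr P(K)=\Loc\bigl(k(K/V)\mid V<K\text{ proper open}\bigr),
 \qquad \Geo(K)=\T(K)/\mathscr P(K).
\]
By the Mackey formula, \(\mathscr P(K)\) is an ideal, and as an ideal it is
generated by the \(k(K/M)\) with \(M\) maximal. So \(\Geo(K)\) is a finite
localization of \(\T(K)\). It is generated by its unit, and its spectrum is
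\[
 X_K^\circ=X_K\setminus\bigcup\nolimits_{V<K}\supp k(K/V).
\]
For \(K\leq G\), the \emph{geometric fixed-point functor}
\(\Phi^K\colon\T(G)\to\Geo(K)\) is restriction followed by localization.
\end{definition}

\begin{lemma}\label{lem:frattini}
Let \(K\) be a finitely generated pro-\(p\) group and \(E=K/\Fr(K)\).
Inflation induces an equivalence \(\Geo(E)\simeq\Geo(K)\). In particular,
\(X_K^\circ\) is noetherian and \(\Geo(K)\) is stratified.
\end{lemma}

\begin{proof}
Let \(f_E\) and \(f_K\) be the right idempotents of the two localizations.
The maximal subgroups of \(K\) are the preimages of those of \(E\), so
\(\Infl(f_E)\simeq f_K\) by Recollection~\ref{rec:tt}(d). As inflation is
fully faithful, it gives an isomorphism
\[
 \Hom^*_{\Geo(E)}(\one,\one)=\Hom^*_{\T(E)}(\one,f_E)
 \xrightarrow{\sim}
 \Hom^*_{\T(K)}(\one,f_K)=\Hom^*_{\Geo(K)}(\one,\one).
\]
The unit is a compact generator on both sides, so the induced functor is an
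equivalence. Since \(E\) is finite, the last assertion follows from
Recollections~\ref{rec:perm}(e) and~\ref{rec:tt}(b).
\end{proof}

\begin{definition}
A \emph{vertex pair} of \(x\in X_G\) is a pair \((K,y)\), with \(K\leq G\)
pro-\(p\) and \(y\in X_K^\circ\), such that \(\rho_K(y)=x\). We call \(K\)
a \emph{vertex} of \(x\), by analogy with Green's vertices of modules.
\end{definition}

\begin{proposition}\label{prop:vertex}
Every \(x\in X_G\) has a vertex pair \((K,y)\), unique up to conjugation in
\(G\). For every finite \(G\)-set \(Y\),
\begin{equation}\label{eq:support}
 x\in\supp k(Y)\quad\Longleftrightarrow\quad Y^K\neq\varnothing.
\end{equation}
\end{proposition}

\begin{proof}
Consider the pro-\(p\) subgroups \(K\) with \(x\in\rho_K(X_K)\). They
include the Sylow subgroups. They are closed under intersections of chains
by Recollection~\ref{rec:perm}(b), because an open subgroup containing such
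an intersection contains a member of the chain. Choose a minimal one \(K\),
and a point \(y\in X_K\) over \(x\). By minimality, \(y\) does not come
from a proper open subgroup of \(K\), so \(y\in X_K^\circ\).

For any vertex pair, \(x\in\supp k(Y)\) means
\(y\in\supp\Res_Kk(Y)\). Decomposing \(Y\) into \(K\)-orbits gives
\eqref{eq:support}.

Let \((K,y)\) and \((K',y')\) be vertex pairs of \(x\), and suppose first
that \(G\) is finite. By \eqref{eq:support}, each of \(K,K'\) is
subconjugate to the other, so we may assume \(K=K'\). A point of
\(X_K^\circ\) takes part in a generating relation of
Recollection~\ref{rec:perm}(f) only if \(g\) normalizes \(K\). Its partner
is then a conjugate, which again lies in \(X_K^\circ\). Hence \(y\) and
\(y'\) are conjugate under \(N_G(K)\).

For general \(G\) and an open normal subgroup \(N\), the two pairs map to
vertex pairs of the image of \(x\) in \(X_{G/N}\). The elements of \(G\)
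conjugating the first image to the second therefore form a nonempty closed
set, which shrinks with \(N\). By compactness, some element lies in all
these sets. It conjugates \((K,y)\) to \((K',y')\) by
Recollection~\ref{rec:perm}(a).
\end{proof}

\begin{lemma}\label{lem:gen}
Let \(x'\) be a generalization of \(x\in X_G\), with a finitely generated
vertex \(K'\). Then some open normal subgroup of \(K'\) is a vertex of
\(x\).
\end{lemma}

\begin{proof}
Put \(L=\Fr(K')\) and \(E=K'/L\). The map \(\pi\colon X_{K'}\to X_E\)
induced by inflation satisfies \(\pi\psi^L=\mathrm{id}\) and
\(\pi^{-1}(X_E^\circ)=X_{K'}^\circ\), and it is injective on
\(X_{K'}^\circ\) by Lemma~\ref{lem:frattini}. Hence
\(X_{K'}^\circ\subseteq\psi^L(X_E)\). The closed set
\(\rho_{K'}\psi^L(X_E)\) thus contains \(x'\), and so it contains \(x\).
Write \(x=\rho_{K'}(z)\) with \(z\in\psi^L(X_E)\).

A vertex \(K\leq K'\) of \(z\) is also a vertex of \(x\). If \(V\leq K'\)
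is open and contains \(K\), then \(z\in\supp k(K'/V)\). This forces
\(\Psi^Lk(K'/V)\neq0\), that is, \(L\leq V\). Intersecting over all such
\(V\) gives \(L\leq K\). As \(E\) is finite abelian, \(K\) is open and
normal in \(K'\).
\end{proof}

\section{\texorpdfstring{\(p\)}{p}-decomposition groups and their spectra}
\label{sec:pdecomp}

We now introduce the groups to which the argument applies. Two finiteness
properties of their subgroups yield generic noetherianity and the
local-to-global principle.

\begin{definition}
As in \cite[Definition~4.1]{Xu}, a \emph{\(p\)-decomposition group} is a
product \(P=A\rtimes_\chi B\) with \(A\simeq B\simeq\Zp\) and
\(\chi\colon B\to\Zp^\times\) continuous and injective. We call a profinite
group \emph{\(p\)-tame} if its \(p\)-Sylow subgroups are trivial,
isomorphic to \(\Zp\), or \(p\)-decomposition groups.
\end{definition}

\begin{lemma}[cf.\ {\cite[Lemma~4.3]{Xu}}]\label{lem:groups}
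Let \(P=A\rtimes_\chi B\) be a \(p\)-decomposition group.
\begin{enumerate}
\item The subgroups of \(P\) are finitely generated and fall into countably
many conjugacy classes.
\item If \(K\leq P\) is not open, then \(K\leq A\) or \(N_P(K)\simeq\Zp\).
\item Each \(K\leq P\) is an open normal subgroup of only finitely many
\(K'\leq P\).
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroups of \(A\) are procyclic and countable in number. A subgroup
\(K\nleq A\) has image \(p^sB\) in \(B\) for some \(s\geq0\), and is
generated by \(K\cap A\) and an element \(h=(a,p^s)\). For \(c\in A\),
\[
 chc^{-1}=(a+u_sc,\,p^s),\qquad u_s=1-\chi(p^s)\neq0.
\]
So the conjugacy class of \(K\) is determined by \(K\cap A\), by \(s\), and
by the class of \(a\) in the finite group \(A/u_sA\). This proves (a).

If such a \(K\) is not open, then \(K\cap A=0\). For
\(c\in A\cap N_P(K)\), the commutator \(chc^{-1}h^{-1}=u_sc\) lies in
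\(K\cap A\), so \(c=0\). Thus the nontrivial group \(N_P(K)\) embeds in
\(B\), which proves (b).

Part (c) is clear for open \(K\). Otherwise all the groups \(K'\) lie in
one copy of \(\Zp\). If \(K\leq A\), they lie in \(A\) because \(B\) is
torsion-free, and in the remaining case they lie in \(N_P(K)\). A subgroup
of \(\Zp\) has finite index in only finitely many others.
\end{proof}

\begin{proposition}\label{prop:spectrum}
Let \(G\) be \(p\)-tame. Then every pro-\(p\) subgroup of \(G\) is finitely
generated, and \(X_G\) is generically noetherian and a countable union of
noetherian subspaces.
\end{proposition}

\begin{proof}
By Sylow theory and Lemma~\ref{lem:groups}(a), the pro-\(p\) subgroups of
\(G\) are finitely generated and form countably many conjugacy classes. The
subspace \(\rho_K(X_K^\circ)\) depends only on the class of \(K\) and is
noetherian by Lemma~\ref{lem:frattini}. These subspaces cover \(X_G\) by
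Proposition~\ref{prop:vertex}.

Let \(x\) have vertex \(K\). By Lemma~\ref{lem:gen} and the conjugacy of
vertices, each generalization of \(x\) has a vertex \(K'\) in which \(K\)
is open and normal. Conjugating by \(N_G(K)\), we can move \(K'\) into a
fixed \(p\)-Sylow subgroup of \(N_G(K)\). That subgroup embeds in a
\(p\)-decomposition group, so Lemma~\ref{lem:groups}(c) leaves finitely
many possibilities for \(K'\). Hence \(\gen(x)\) lies in a finite union of
noetherian subspaces.
\end{proof}

The next lemma combines the isolated-point criterion of \cite{Sanders,Zou}
with a Baire argument like that of \cite[Lemma~4.6]{Xu}.

\begin{lemma}\label{lem:ltg}
Let \(\T\) be a rigidly-compactly generated tt-category whose spectrum
\(X\) is weakly noetherian and a countable union of noetherian subspaces.
Then \(\T\) satisfies the local-to-global principle.
\end{lemma}

\begin{proof}
Put \(\mathscr L=\Loc^\otimes(g_x\mid x\in X)\), and let \(Y\) be the union
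of the supports of the compact objects of \(\mathscr L\). Then
\(e_Y\in\mathscr L\), so it suffices to show \(Y=X\). Suppose not. For
compact \(c\), put \(Z(c)=\supp(c)\setminus Y\). This is a closed subset of
the nonempty quasi-compact space
\(X\setminus Y=\Spc(\T^c/(\mathscr L\cap\T^c))\).

No \(Z(c)\) is a singleton. Indeed, if \(Z(c)=\{x\}\), then
\(c\otimes f_Y\simeq c\otimes g_x\) and \(c\otimes e_Y\) both lie in
\(\mathscr L\). So \(c\in\mathscr L\), which makes \(Z(c)\) empty.

Let \(S\subseteq X\) be noetherian. We claim that each nonempty \(Z(c)\)
contains a nonempty \(Z(c')\) disjoint from \(S\). Among the nonempty
\(Z(c')\subseteq Z(c)\), choose one with \(Z(c')\cap S\) minimal, and
suppose that \(z\in Z(c')\cap S\). Take a compact \(a\) with
\(\supp(a)\cap\gen(z)=\{z\}\). The set \(Z(c'\otimes a)\) contains \(z\),
hence also a second point \(z'\), and \(z'\notin\gen(z)\). So there is a
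compact \(b\) whose support contains \(z'\) but not \(z\). Then
\(Z(c'\otimes b)\) contradicts minimality. This proves the claim.

Starting from \(Z(\one)\), apply the claim to the members of the countable
cover in turn. We obtain a descending sequence of nonempty closed subsets
of \(X\setminus Y\) with empty intersection, contradicting
quasi-compactness.
\end{proof}

\section{Descent to nonopen subgroups}\label{sec:descent}

This section contains the two computations on which the proof rests. Fix a
weakly visible point \(x\in X_G\) with vertex \(K\). We use only the
following properties of \(g_x\):
\begin{align}
 k(Y)\otimes g_x&=0 &&\text{if \(Y\) is a finite \(G\)-set with }
   Y^K=\varnothing,\label{eq:A}\\
 s\otimes g_x&=0 &&\text{if \(\Res_Us=0\) for some open }U\geq K.
   \label{eq:B}
\end{align}
Both follow from \eqref{eq:support} and Recollection~\ref{rec:tt}(a). For
the second, note that \(g_x\in\Loc^\otimes(k(G/U))\) and
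\(k(G/U)\otimes s\simeq\Coind_U^G\Res_Us=0\).

The first lemma is a permutation version of the standard two-term
resolution for \(\Zp\), which is also used in
\cite[Proposition~7.6]{Xu}.

\begin{lemma}\label{lem:Zp}
If \(K\leq H\trianglelefteq G\) and \(G/H\simeq\Zp\), then
\(g_x\in\Loc^\otimes(I_H)\).
\end{lemma}

\begin{proof}
Let \(U_n\) be the preimage of \(p^n\Zp\), and let \(M_n=k(G/U_n)^\vee\) be
the module of functions \(\mathbb Z/p^n\to k\). Consider the exact complex
\[
 Q_n=\bigl(0\to k\to M_n\xrightarrow{\ \delta\ }M_n
 \xrightarrow{\ \sigma\ }k\to0\bigr),
\]
where the first map is the inclusion of the constants,
\((\delta f)(i)=f(i+1)-f(i)\), and \(\sigma f=\sum_if(i)\). As \(U_n\) acts
trivially, \(\Res_{U_n}Q_n\) is contractible. So \(Q_n\otimes g_x=0\) by
\eqref{eq:B}.

Pulling back a function along \(\mathbb Z/p^{n+1}\to\mathbb Z/p^n\)
multiplies its sum by \(p=0\). Hence there are chain maps
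\(Q_n\to Q_{n+1}\) given by the identity on the first term, pullback on the
middle terms, and zero on the last term. Their mapping telescope \(Q\)
satisfies \(Q\otimes g_x=0\).

The filtration of the \(Q_n\) by degree gives a degreewise split filtration
of \(Q\), whose four subquotients are the telescopes of the four terms. By
Lemma~\ref{lem:hocolim}, these are \(\one\), \(I_H\), \(I_H\) and \(0\), up
to shift. Tensoring with \(g_x\) shows that \(g_x\) lies in the thick
subcategory generated by \(I_H\otimes g_x\).
\end{proof}

The second lemma takes the place of the continuity arguments of
\cite[\S6 and Proposition~7.9]{Xu}.

\begin{lemma}\label{lem:normalizer}
If \(G\) is countably based and \(H=N_G(K)\), then \(g_x\) is a retract of
\(I_H\otimes g_x\).
\end{lemma}

\begin{proof}
Choose open subgroups \(G=U_0\geq U_1\geq\cdots\) with intersection \(H\).
There are open subgroups \(V_0\geq V_1\geq\cdots\) with
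\(K\leq V_n\leq U_n\) such that, for all \(g\in G\),
\begin{equation}\label{eq:V}
 g^{-1}Kg\leq V_n\quad\Longrightarrow\quad g\in U_n.
\end{equation}
Indeed, in a profinite group \(g^{-1}Kg\leq K\) implies \(g\in N_G(K)\), as
one sees in finite quotients. So, as \(V\) runs over the open subgroups
containing \(K\), the closed sets
\(\{g\in G\setminus U_n\mid g^{-1}Kg\leq V\}\) have empty intersection. By
compactness they are empty for all small \(V\).

Let \(C_n\) be the \v Cech complex of \(Y_n=G/V_n\). It has
\(k(Y_n^{i+1})\) in homological degree \(i\geq0\), and its differential is
the alternating sum of the maps omitting one entry. Since \(Y_n\) has a
\(V_n\)-fixed point, the augmentation \(C_n\to\one\) is a homotopy
equivalence over \(V_n\). By \eqref{eq:B}, it becomes invertible after
tensoring with \(g_x\).

Let \(D_n\subseteq C_n\) be spanned by the tuples whose entries all have
the same image in \(G/U_n\). This is a degreewise split subcomplex. By
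\eqref{eq:V}, every \(K\)-fixed point of \(Y_n\) maps to the trivial coset
in \(G/U_n\), so every \(K\)-fixed tuple lies in \(D_n\). The terms of
\(C_n/D_n\) are therefore permutation modules on sets without \(K\)-fixed
points. This complex is the homotopy colimit of its bounded brutal
truncations, so \((C_n/D_n)\otimes g_x=0\) by \eqref{eq:A}. It follows that
the augmentation \(D_n\otimes g_x\to g_x\) is an isomorphism.

By the definition of \(D_n\), the projection \(k(Y_n)\to k(G/U_n)\) in
degree zero is a chain map \(D_n\to k(G/U_n)\). We obtain morphisms
\[
 s_n\colon g_x\xleftarrow{\ \sim\ }D_n\otimes g_x
 \longrightarrow k(G/U_n)\otimes g_x,\qquad s_0=\mathrm{id}.
\]
They are compatible with the projections \(k(G/U_{n+1})\to k(G/U_n)\),
because \(Y_{n+1}\to Y_n\) induces a map \(D_{n+1}\to D_n\) commuting with
both arrows. By duality they correspond to compatible morphisms
\(r_n\colon k(G/U_n)^\vee\otimes g_x\to g_x\) with \(r_0=\mathrm{id}\).
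These extend to the homotopy colimit, which is \(I_H\otimes g_x\) by
Lemma~\ref{lem:hocolim}. Any such extension is the required retraction.
\end{proof}

\section{Minimality and stratification}\label{sec:minimality}

The two lemmas above show that, for a \(p\)-tame group, the right adjoints
of the geometric fixed-point functors generate \(\T(G)\). Minimality is
then a consequence of the conjugacy of vertex pairs.

\begin{notation}
Put \(R_K=\Phi^K_*(\one)\in\T(G)\), and let \(\R(G)\) be the localizing
subcategory generated by the \(R_K\) for all pro-\(p\) subgroups
\(K\leq G\). Since \(\Geo(K)\) is generated by its unit, \(\R(G)\) contains
the image of \(\Phi^K_*\). In particular it contains every
\(R_K\otimes t\simeq\Phi^K_*\Phi^Kt\), so it is an ideal. Right adjoints
compose, so \(\Coind_H^G\) maps \(\R(H)\) into \(\R(G)\). Thus
\begin{equation}\label{eq:trans}
 \one\in\R(H)\quad\Longrightarrow\quad I_H\in\R(G)
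 \qquad\text{for every }H\leq G.
\end{equation}
\end{notation}

\begin{proposition}\label{prop:generation}
If \(G\) is \(p\)-tame, then \(\one\in\R(G)\).
\end{proposition}

\begin{proof}
By \eqref{eq:trans} and Recollection~\ref{rec:perm}(c), we may replace
\(G\) by a \(p\)-Sylow subgroup. For \(G=1\) we have \(R_1=\one\). We next
treat \(G=\Zp\), and then \(G=A\rtimes_\chi B\). By
Proposition~\ref{prop:spectrum} and Lemma~\ref{lem:ltg}, it suffices to
show that \(g_x\in\R(G)\) for each \(x\). Let \(K\) be a vertex of \(x\).

Suppose that \(K\) is open. Coinducing the idempotent triangle of
\(\mathscr P(K)\) gives a triangle \(e\to k(G/K)\to R_K\), where \(e\) is
built from the \(k(G/V)\) with \(V<K\) proper open. These sets \(G/V\) have
no \(K\)-fixed point, so \(e\otimes g_x=0\) by \eqref{eq:A}. As
\(x\in\supp k(G/K)\) and \(g_x\) is idempotent, we get
\[
 g_x\in\Loc^\otimes\bigl(k(G/K)\otimes g_x\bigr)
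 =\Loc^\otimes(R_K\otimes g_x)\subseteq\R(G).
\]

Suppose that \(K\) is not open. If \(G=\Zp\), then \(K=1\), and
Lemma~\ref{lem:Zp} gives \(g_x\in\Loc^\otimes(I_H)\) with \(H=1\). If
\(G=A\rtimes_\chi B\) and \(K\leq A\), the same lemma gives this with
\(H=A\). Otherwise Lemma~\ref{lem:normalizer} gives it with \(H=N_G(K)\),
which is isomorphic to \(\Zp\) by Lemma~\ref{lem:groups}(b). In each case
\(H\) has already been treated, so \(I_H\in\R(G)\) by \eqref{eq:trans}.
\end{proof}

\begin{theorem}\label{thm:strat}
Let \(G\) be a \(p\)-tame profinite group. Then \(X_G\) is generically
noetherian, and \(\T(G)\) is stratified and satisfies the telescope
conjecture.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:spectrum}, Lemma~\ref{lem:ltg} and
Recollection~\ref{rec:tt}(b),(c), only minimality remains to be proved. Fix
\(x\in X_G\) and \(0\neq t\in\Loc^\otimes(g_x)\). For each pro-\(p\)
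subgroup \(K\leq G\), the category \(\Geo(K)\) is stratified by
Lemma~\ref{lem:frattini}. Consider
\[
 \Sigma(t)=\{(K,y)\mid K\leq G\text{ pro-}p,\ y\in\Supp(\Phi^Kt)\}.
\]
By Recollection~\ref{rec:tt}(d), this set consists of vertex pairs of
\(x\). It is stable under conjugation, since the equivalence
\(\Geo(K)\simeq\Geo(K^g)\) carries \(\Phi^Kt\) to \(\Phi^{K^g}t\). It is
nonempty: otherwise every \(\Phi^Kt\) would vanish, hence every
\(R_K\otimes t\), and Proposition~\ref{prop:generation} would give \(t=0\).
By Proposition~\ref{prop:vertex}, \(\Sigma(t)\) is therefore the set of all
vertex pairs of \(x\). The same holds for \(g_x\) in place of \(t\).

Thus \(\Phi^Kg_x\) and \(\Phi^Kt\) have the same support for every \(K\).
Since \(\Geo(K)\) is stratified and generated by its unit,
\[
 \Phi^Kg_x\in\Loc^\otimes(\Phi^Kt)=\Loc(\Phi^Kt).
\]
Applying \(\Phi^K_*\) gives
\(R_K\otimes g_x\in\Loc(R_K\otimes t)\subseteq\Loc^\otimes(t)\) for every
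\(K\). Proposition~\ref{prop:generation} now yields
\(g_x\in\Loc^\otimes(t)\).
\end{proof}

\section{Artin motives over local fields}\label{sec:local}

It remains to identify the \(p\)-Sylow subgroups of the absolute Galois
group when \(\ell\neq p\).

\begin{lemma}\label{lem:galois}
If \(F\) is a nonarchimedean local field of residue characteristic
\(\ell\neq p\), then \(G_F\) is \(p\)-tame.
\end{lemma}

\begin{proof}
Let \(q\) be the order of the residue field. The wild inertia subgroup is
pro-\(\ell\), and the quotient of \(G_F\) by it is
\(\bigl(\prod_{r\neq\ell}\mathbb Z_r\bigr)\rtimes\widehat{\mathbb Z}\),
where \(1\in\widehat{\mathbb Z}\) acts as multiplication by \(q\)
\cite[Theorem~7.5.3]{NSW}. So there is a surjection
\(G_F\to\Zp\rtimes\widehat{\mathbb Z}\) whose kernel has order prime to
\(p\). It maps a \(p\)-Sylow subgroup of \(G_F\) isomorphically onto
\(\Zp\rtimes\Zp\).

The action \(\widehat{\mathbb Z}\to\Zp^\times\) has infinite image, because
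the integer \(q>1\) is not a root of unity. The prime-to-\(p\) factor of
\(\widehat{\mathbb Z}\) has finite image, because \(\Zp^\times\) has an
open pro-\(p\) subgroup. Hence the factor \(\Zp\) has infinite image, and
so it acts faithfully.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:telescope}]
Identify \(\DAM(F;k)\) with \(\T(G_F)\). If \(\ell=p\), this category is
not stratified by Proposition~\ref{prop:wild}. If \(\ell\neq p\), all the
assertions follow from Lemma~\ref{lem:galois} and
Theorem~\ref{thm:strat}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:strat} applies to \(p\)-decomposition groups themselves,
which recovers \cite[Theorem~7.11]{Xu}. It also applies to
\(\widehat{\mathbb Z}\), which reproves the result of \cite{BGArtin} for
finite fields with coefficients of characteristic \(p\). The fields
\(\mathbb R\) and \(\mathbb C\) have finite absolute Galois groups and fall
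under Recollection~\ref{rec:perm}(e).
\end{remark}

\end{document}
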